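\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\title[Double Generalized Centralizers and Minimal Polynomials]{Double
Generalized Centralizers and Minimal Polynomials: A Short Proof of a
Theorem of Zhang and Zhu}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

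\begin{abstract}
For a square matrix $A$ over a field and a scalar $\omega\ne0,1$, let
$\mathcal C_\omega(A)$ be the space of the solutions of $AX=\omega XA$,
and let $\varepsilon$ be a power of $\omega$. Zhang and Zhu determined
when every $Y$ with $XY=\varepsilon YX$ for all
$X\in\mathcal C_\omega(A)$ is a polynomial in $A$, and so answered
questions of Dolinar, Guterman, Kuzma, and Markova. We give a short proof
of their theorem in its full generality. The argument works over the
ground field with a single polynomial, the greatest common divisor of the
minimal polynomials of $A$ and $\omega A$. Its divided difference produces
enough elements of $\mathcal C_\omega(A)$ to describe all the matrices
$Y$, and a comparison of coefficients completes the proof. The Jordan form
is needed only to translate the statement. We also recover the results of
Zhang and Zhu on matrices with the same generalized centralizers, and we
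lower their bound on the size of the field from $n^2+1$ to $2n$ for
$n\times n$ matrices.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

Let $A$ belong to the algebra $M_n(\F)$ of $n\times n$ matrices over a
field $\F$, and let $\omega$ and $\varepsilon$ be nonzero elements of
$\F$. The spaces
\begin{align*}
 \cC_\omega(A)&=\{X\in M_n(\F):AX=\omega XA\},\\
 \cC_\varepsilon(\cC_\omega(A))&=\{Y\in M_n(\F):XY=\varepsilon YX
 \text{ for all }X\in\cC_\omega(A)\}
\end{align*}
are called a generalized centralizer and a double generalized centralizer
of $A$. This paper gives a short proof of the criterion for the second
space to lie in the algebra $\F[A]$ of polynomials in $A$.

We fix an algebraic closure $\Fbar$ of $\F$ and denote the multiplicative
groups of the two fields by $\Fbar^\times$ and $\F^\times$. The order of
$\omega$ is its order in $\F^\times$, which may be infinite. The symbols
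$I$, $O$, and $m_A$ stand for the identity matrix, the zero matrix, and the
minimal polynomial of $A$, and $A^j\F[A^q]$ is the span of
$A^j,A^{j+q},A^{j+2q},\ldots$. For $\mu\in\Fbar^\times$ we write $a(\mu)$
for the multiplicity of $\mu$ as a root of $m_A$. This is the largest size
of a Jordan block of $A$ at $\mu$ over $\Fbar$, and it is $0$ when there is
no such block.

The case $\omega=\varepsilon=1$ is classical: the double centralizer
theorem says that $\cC_1(\cC_1(A))=\F[A]$. Proofs can be found in the note
of Lagerstrom~\cite{Lagerstrom1945} and the book of
Jacobson~\cite[p.~113]{Jacobson1953}. Thompson~\cite[Theorem~1]{Thompson1965}
extended it to the equation $A_1X=XA_2$ for matrices $A_1$ and $A_2$ with
the same minimal polynomial. Dolinar, Guterman, Kuzma, and
Markova~\cite{DGKM2019} studied the case $\omega\ne1$, settled it for
nilpotent matrices, and posed four questions. The first of them is the
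following.

\begin{question}[Dolinar, Guterman, Kuzma, and Markova
{\cite[Question~22]{DGKM2019}}]
\label{Q1}
Suppose that $\F=\Fbar$, that $\omega$ is a root of unity, and that
multiplication by $\omega$ permutes the eigenvalues of $A$. For which sizes
of the Jordan blocks is $\cC_\omega(\cC_\omega(A))$ contained in $\F[A]$?
\end{question}

Zhang and Zhu answered this question, and derived the answer to the second
one, from a theorem that covers all fields and all matrices.

\begin{theorem}[Zhang and Zhu {\cite[Theorem~1.2]{ZZ}}]
\label{main}
Let $\omega\in\F\setminus\{0,1\}$ be of finite or infinite order $q$, let
$j$ be an integer, and put $\varepsilon=\omega^{-j}$. A matrix
$A\in M_n(\F)$ satisfies $\cC_\varepsilon(\cC_\omega(A))\subseteq\F[A]$ if
and only if it satisfies one of the conditions below.
\begin{enumerate}
\item[(a)] The equation $a(\omega\mu)=a(\mu)$ holds throughout
$\Fbar^\times$.
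\item[(b)] For some $\nu\in\Fbar^\times$, this equation holds at all
$\mu\in\Fbar^\times$ other than $\nu$ and $\omega^{-1}\nu$, both
$a(\omega\nu)$ and $a(\omega^{-1}\nu)$ equal $a(\nu)-1$, and exactly one
Jordan block of $A$ at $\nu$ has size $a(\nu)$.
\end{enumerate}
Under either condition, $\cC_\varepsilon(\cC_\omega(A))=A^j\F[A^q]$
whenever $q$ is finite and $0\le j<q$.
\end{theorem}

The only earlier proof that we know is the one in~\cite[Section~5]{ZZ}. It
passes to $\Fbar$, analyzes the maps between Jordan chains with the help of
Thompson's theorem, and describes $\cC_\varepsilon(\cC_\omega(A))$ block by
block with respect to the generalized eigenspaces. Necessity is then
obtained from a further study of nilpotent maps. Sufficiency comes from
Thompson's theorem under (a), and under (b) from a count of dimensions
along the orbits of $\omega$ on the eigenvalues, with a separate argument
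for infinite $q$.

Our proof is in Section~\ref{polysec}, after Lemma~\ref{rankone}. It does
not decompose the space, and it uses neither Thompson's theorem nor the
double centralizer theorem. Let $d_A$ be the monic greatest common divisor
of $m_A$ and $m_{\omega A}$. In place of the description by blocks we use
the following statement, in which $\Ker$ and $\Img$ denote the kernel and
the image in $\F^n$, and the zero polynomial has degree $-\infty$.

\begin{theorem}
\label{structure}
Let $\omega,\varepsilon\in\F^\times$, let $A,Y\in M_n(\F)$, and put
$d=d_A$. Then $Y\in\cC_\varepsilon(\cC_\omega(A))$ if and only if some
$f\in\F[x]$ with $\deg f<\deg d$ satisfies
\begin{equation}
 \Ker d(A)\subseteq\Ker\bigl(Y-f(A)\bigr),\qquad
 \Img\bigl(Y-\varepsilon f(\omega A)\bigr)\subseteq\Img d(\omega A).
 \label{twoinc}
\end{equation}
\end{theorem}

For $\omega=\varepsilon=1$ we have $d(A)=O$, and this is the double
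centralizer theorem. The proof of Theorem~\ref{structure} is in
Section~\ref{allsec}. The same tools also give the theorem of Zhang and
Zhu on equal generalized centralizers~\cite[Theorem~1.3]{ZZ}. They proved
its second part for fields with more than $n^2+1$ elements.

\begin{theorem}
\label{equal}
Let $\omega\in\F\setminus\{0,1\}$ be of order $q$, and let $A\in M_n(\F)$.
\begin{enumerate}
\item[(1)] Let $A$ satisfy condition (a) or (b) of Theorem~\ref{main}.
Then every $B\in M_n(\F)$ with $\cC_\omega(A)\subseteq\cC_\omega(B)$ lies
in $\F[A]$. For finite $q$, this inclusion is equivalent to
$B\in A\F[A^q]$, and $\cC_\omega(A)=\cC_\omega(B)$ is equivalent to the two
relations $B\in A\F[A^q]$ and $A\in B\F[B^q]$.
\item[(2)] If $A$ satisfies neither condition and $\F$ has more than $2n$
elements, then $\cC_\omega(A)=\cC_\omega(B)$ for some
$B\in M_n(\F)\setminus\F[A]$.
\end{enumerate}
\end{theorem}

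Several of our ideas come from earlier work. Theorem~\ref{structure} is a
counterpart over the ground field of~\cite[Theorem~5.4]{ZZ}, and conditions
of the form~\eqref{twoinc} appear for nilpotent maps
in~\cite[Lemma~5.3(b)]{ZZ}. Zhang and Zhu also restated (a) and (b) in
terms of polynomials~\cite[Remark~5.9]{ZZ}, used a greatest common divisor
like $d_A$ for another purpose~\cite[Lemma~6.9]{ZZ}, and derived necessity
from the matrices that annihilate $\cC_\omega(A)$ on both
sides~\cite[Lemma~5.7]{ZZ}. Divided differences are a classical tool for
the equation $A_1X-XA_2=C$; see Hartwig~\cite{Hartwig1972} and de Souza and
Bhattacharyya~\cite{SB1981}. Lemma~\ref{sandwich} is the matrix case of a
standard fact on prime rings; see Martindale~\cite{Martindale1969} and
Bre\v{s}ar~\cite[Chapter~1]{Bresar2014}. We recall the joint use of these
two tools from work on centralizers of algebraic elements of rings, and we
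claim no novelty for it when $\omega=1$. What we add is their application
to $d_A$ and the short passage from~\eqref{twoinc} to Theorem~\ref{main}.
These references serve only as credit, since none of their results is used
in our proofs.

The proof of Theorem~\ref{main} has three steps. First, an explicit formula
turns every matrix $Z$ into an element of $\cC_\omega(A)$, and letting $Z$
vary gives Theorem~\ref{structure}. Second, all products
$d_A(\omega A)Zd_A(A)$ lie in $\cC_\varepsilon(\cC_\omega(A))$, and they
can all be polynomials in $A$ only under (a) or (b). Third, under these
conditions a comparison of coefficients shows that the two polynomials
$f(x)$ and $\varepsilon f(\omega x)$ in~\eqref{twoinc} coincide.

Section~\ref{prelim} contains two elementary lemmas. Sections~\ref{allsec}
and~\ref{polysec} prove Theorems~\ref{structure} and~\ref{main}.
Section~\ref{eqsec}, on which the main proof does not depend, is devoted to
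Theorem~\ref{equal} and one corollary. We close with some remarks in
Section~\ref{concl}.

\section{Preliminaries}
\label{prelim}

We keep the notation of the introduction, and $E_{\alpha\beta}$ denotes a
matrix unit. Note that $m_{\omega A}$ is a constant multiple of
$m_A(\omega^{-1}x)$.

\begin{lemma}
\label{sandwich}
Let $U_i,V_i,U_i',V_i'\in M_n(\F)$ be finitely many matrices such that
\[
 \sum_iU_iZV_i=\sum_iU_i'ZV_i'\quad\text{for all }Z\in M_n(\F).
\]
If the $V_i$ are linearly independent, then each $U_i$ lies in the span of
the $U_l'$. If the $U_i$ are linearly independent, then each $V_i$ lies in
the span of the $V_l'$.
\end{lemma}

\begin{proof}
The entry of $UE_{\beta\gamma}V$ in position $(\alpha,\delta)$ is
$U_{\alpha\beta}V_{\gamma\delta}$. Hence
$\sum_i(U_i)_{\alpha\beta}V_i=\sum_i(U_i')_{\alpha\beta}V_i'$ for all
$\alpha$ and $\beta$, so that
$\sum_i\lambda(V_i)U_i=\sum_i\lambda(V_i')U_i'$ for every linear form
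$\lambda$ on $M_n(\F)$. For the first assertion, choose $\lambda$ to be $1$
on one of the $V_i$ and $0$ on the others. The second follows by
transposition.
\end{proof}

\begin{definition}[{\cite[Definition~4.1]{ZZ}}]
With $\omega$ fixed, we call a monic polynomial $h\in\Fbar[x]$ balanced
when $h(\omega x)=\omega^{\deg h}h(x)$.
\end{definition}

In terms of roots, this means that $\mu$ and $\omega\mu$ always have the
same multiplicity in $h$. In terms of coefficients, it means that $x^i$
occurs in $h$ only if $\omega^i=\omega^{\deg h}$. The next lemma translates
the conditions of Theorem~\ref{main}.

\begin{lemma}
\label{dictionary}
Let $\omega\in\F\setminus\{0,1\}$, let $A\in M_n(\F)$, and put $d=d_A$.
\begin{enumerate}
\item[(1)] Condition (a) holds if and only if $d(A)=O$. In this case
$m_A=d$, and $d$ is balanced.
\item[(2)] Condition (b) holds if and only if $d(A)$ has rank $1$ and
\begin{equation}
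 (A-\nu I)d(A)=(A-\nu I)d(\omega A)=O
 \label{killed}
\end{equation}
for some $\nu\in\F$. In this case $\nu\ne0$, $m_A=(x-\nu)d$, and $d$ is
balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition (a) says that $m_A$ is balanced, that is, $m_{\omega A}=m_A$.
This is equivalent to $d=m_A$, and hence to $d(A)=O$.

(2) Let $\nu\ne0$ be a root of $m_A$ in $\Fbar$, and put $h=m_A/(x-\nu)$.
The division lowers the multiplicity of $\nu$ by $1$ and leaves the others
unchanged, so the equations in (b) say precisely that $h$ is balanced. The
matrix $h(A)$ has rank $1$ on each Jordan block of size $a(\nu)$ at $\nu$
and vanishes on all other blocks. Thus (b) is equivalent to
\begin{equation}
 m_A=(x-\nu)h,\quad\text{where $\nu\ne0$, $h$ is balanced, and $h(A)$ has
 rank $1$.}
 \label{bform}
\end{equation}
If~\eqref{bform} holds, then $m_{\omega A}=(x-\omega\nu)h$ with
$\omega\nu\ne\nu$. Hence $d=h$ and $\nu\in\F$, and~\eqref{killed} follows.

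Conversely, let $d(A)$ have rank $1$ and let~\eqref{killed} hold. Then
$k=\deg d<\deg m_A$, while the monic polynomials $(x-\nu)d(x)$ and
$\omega^{-k}(x-\nu)d(\omega x)$ of degree $k+1$ vanish at $A$. Both are
therefore equal to $m_A$, and $d$ is balanced. If $\nu$ were $0$, then
$m_A=xd$ would be balanced and $d(A)=O$ by (1). So~\eqref{bform} holds with
$h=d$.
\end{proof}

\section{Double generalized centralizers over the ground field}
\label{allsec}

Let $\omega\in\F^\times$ and $d=d_A$. Every $X\in\cC_\omega(A)$ satisfies
$AX=X(\omega A)$, and therefore
\begin{equation}
 g(A)X=Xg(\omega A)\quad\text{for all }g\in\F[x].
 \label{move}
\end{equation}
Both sides vanish for $g=m_A$ and for $g=m_{\omega A}$. Since $d$ lies in
the ideal generated by these two polynomials, we obtain
\begin{equation}
 d(A)X=Xd(\omega A)=O\quad\text{for all }X\in\cC_\omega(A).
 \label{annih}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{structure}]
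If~\eqref{twoinc} holds and $X\in\cC_\omega(A)$, then~\eqref{annih}
and~\eqref{move} give
\[
 XY=\varepsilon Xf(\omega A)=\varepsilon f(A)X=\varepsilon YX.
\]

For the converse, let $Y\in\cC_\varepsilon(\cC_\omega(A))$ and $k=\deg d$.
If $k=0$, then~\eqref{twoinc} holds with $f=0$, so let $k\ge1$. Choose
$R,S\in M_n(\F)$ with $\Img R=\Ker d(A)$ and $\Ker S=\Img d(\omega A)$. For
every nonzero polynomial $g$ of degree less than $k$ we have
\begin{equation}
 g(A)R\ne O,\qquad Sg(\omega A)\ne O.
 \label{faithful}
\end{equation}
To see this, write $m_A=du$ and $m_{\omega A}=dv$. The products $g(A)u(A)$
and $v(\omega A)g(\omega A)$ are nonzero for reasons of degree, and we have
$\Img u(A)\subseteq\Img R$ and $\Ker S\subseteq\Ker v(\omega A)$.

Now expand the divided difference of $d$ as
\begin{equation}
 d(x)-d(y)=(x-y)\sum_{i=0}^{k-1}x^ip_i(y),
 \label{divided}
\end{equation}
where $p_i$ is monic of degree $k-1-i$. For $0\le i<k$ and $Z\in M_n(\F)$
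put
\[
 U_i=A^iR,\qquad V_i=Sp_i(\omega A),\qquad X_Z=\sum_{i=0}^{k-1}U_iZV_i.
\]
Then $U_0=R$ and $V_{k-1}=S$. By~\eqref{faithful}, the $U_i$ are linearly
independent, and so are the $V_i$. In~\eqref{divided} we replace $x$ and
$y$ by the commuting operators of left multiplication by $A$ and right
multiplication by $\omega A$. Applying the result to $RZS$ gives
\[
 AX_Z-\omega X_ZA=d(A)RZS-RZSd(\omega A)=O.
\]
Thus $X_Z\in\cC_\omega(A)$, and so $\varepsilon YX_Z=X_ZY$, that is,
\[
 \sum_i(\varepsilon YU_i)ZV_i=\sum_iU_iZ(V_iY)\quad\text{for all }Z.
\]
By Lemma~\ref{sandwich}, $YU_0$ lies in the span of the $U_i$. Hence
$YR=f(A)R$ with $\deg f<k$, which is the first inclusion in~\eqref{twoinc}.
Together with~\eqref{annih} and~\eqref{move} it yields
$X_ZY=\varepsilon YX_Z=\varepsilon f(A)X_Z=\varepsilon X_Zf(\omega A)$, or
\[
 \sum_iU_iZV_i\bigl(Y-\varepsilon f(\omega A)\bigr)=O
 \quad\text{for all }Z.
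\]
Lemma~\ref{sandwich} now gives $V_{k-1}(Y-\varepsilon f(\omega A))=O$,
which is the second inclusion.
\end{proof}

\section{Double generalized centralizers that consist of polynomials}
\label{polysec}

The following lemma explains why the exceptional condition (b) involves
one eigenvalue and one Jordan block.

\begin{lemma}
\label{rankone}
Let $A,P,Q\in M_n(\F)$ with $P\ne O$ and $Q\ne O$, and suppose that
$PZQ\in\F[A]$ for all $Z\in M_n(\F)$. Then $P$ and $Q$ have rank $1$, and
$AP=\nu P$ and $QA=\nu Q$ for some $\nu\in\F$.
\end{lemma}

\begin{proof}
Since $(AP)ZQ=PZ(QA)$ for all $Z$, Lemma~\ref{sandwich} gives $AP=\nu P$
with $\nu\in\F$. Then $PZ(QA-\nu Q)=O$ for all $Z$, and so $QA=\nu Q$.
Write $m_A=(x-\nu)h$. If $PZQ=g(A)$, then $(A-\nu I)g(A)=O$, so that $h$
divides $g$ and $g(A)$ is a scalar multiple of $h(A)$. The space of the
matrices $PZQ$ thus has dimension at most $1$. Its dimension is the product
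of the ranks of $P$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $d=d_A$, $k=\deg d$, $P=d(\omega A)$, and $Q=d(A)$.

Suppose that $\cC_\varepsilon(\cC_\omega(A))\subseteq\F[A]$. If $Q=O$, then
(a) holds by Lemma~\ref{dictionary}. Otherwise
$k<\deg m_A=\deg m_{\omega A}$, and $P\ne O$ as well. By~\eqref{annih},
every matrix $PZQ$ annihilates $\cC_\omega(A)$ on both sides. It therefore
lies in $\cC_\varepsilon(\cC_\omega(A))$, and hence in $\F[A]$. Condition
(b) follows from Lemmas~\ref{rankone} and~\ref{dictionary}.

Suppose now that (a) or (b) holds. By Lemma~\ref{dictionary}, $d$ is
balanced, so that $P=\omega^kQ$, and $Q$ has rank at most $1$. Let
$Y\in\cC_\varepsilon(\cC_\omega(A))$, and let $f=\sum_{i<k}f_ix^i$ be the
polynomial given by Theorem~\ref{structure}. Put
\[
 r(x)=f(x)-\varepsilon f(\omega x)=\sum_{i<k}r_ix^i,\qquad
 r_i=(1-\omega^{i-j})f_i.
\]
Since $r(A)=(Y-\varepsilon f(\omega A))-(Y-f(A))$, the
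inclusions~\eqref{twoinc} show that $r(A)$ maps $\Ker Q$ into $\Img Q$.

We claim that $r=0$. Under (a) we have $Q=O$, so that $r(A)=O$, and $r=0$
because $\deg r<k=\deg m_A$. Under (b) we have
$Q(A-\nu I)=(A-\nu I)Q=O$, and hence $(A-\nu I)r(A)(A-\nu I)=O$. Thus
$m_A=(x-\nu)d$ divides $(x-\nu)^2r$. As $\deg r<k$, it follows that
\[
 (x-\nu)r=cd\quad\text{for some }c\in\F.
\]
Assume that $c\ne0$. Then $\nu\ne0$ is a root of the balanced polynomial
$d$, and so are all $\omega^i\nu$. Hence $q$ is finite and $q\le k$. For
$k-q<i<k$ the power $x^i$ does not occur in $d$, so comparing coefficients
gives $r_{k-1}=c$ and $r_{i-1}=\nu r_i$. Therefore the $q$ consecutive
coefficients $r_{k-1},\ldots,r_{k-q}$ are all nonzero. But one of their
indices $i$ is congruent to $j$ modulo $q$, and there
$r_i=(1-\omega^{i-j})f_i=0$. This contradiction proves the claim.

With $r=0$, the inclusions~\eqref{twoinc} say that $Y-f(A)$ vanishes on
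$\Ker Q$ and has its image in $\Img Q$. Since $Q$ has rank at most $1$,
the matrix $Y-f(A)$ is a scalar multiple of $Q$. Hence $Y\in\F[A]$.

Finally, let $q$ be finite and $0\le j<q$. The equation $r=0$ means that
all exponents in $f$ are congruent to $j$ modulo $q$, so that
$f(A)\in A^j\F[A^q]$. This space also contains $Q$. Indeed, under (a) we
have $Q=O$. Under (b) we have $Q=\nu^{-t}A^td(A)$ for every $t\ge0$, and if
$t+k\equiv j\pmod q$, then all exponents in $x^td(x)$ are congruent to $j$.
Thus $Y\in A^j\F[A^q]$. In the other direction, \eqref{move} gives
$XA^i=\varepsilon A^iX$ for $X\in\cC_\omega(A)$ and $i\equiv j\pmod q$.
\end{proof}

In proving the inclusion in $\F[A]$, we used that $\varepsilon$ is a power
of $\omega$ only to find a vanishing coefficient of $r$. A matrix
considered in~\cite[Section~5]{ZZ} shows that this step is essential.

\begin{example}
Let $\omega=-1\ne1$ and $A=\diag(1,1,-1)+E_{12}$. Here $d_A=x^2-1$ and
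$d_A(A)=2E_{12}$, and (b) holds with $\nu=1$. The space $\cC_{-1}(A)$ is
spanned by $E_{13}$ and $E_{32}$. For every $\varepsilon\in\F^\times$ the
matrix $\diag(1,\varepsilon^2,\varepsilon)$ lies in
$\cC_\varepsilon(\cC_{-1}(A))$, but it commutes with $A$ only if
$\varepsilon=\pm1$.
\end{example}

\section{Matrices with the same generalized centralizers}
\label{eqsec}

Directly from the definitions, $\cC_\omega(A)\subseteq\cC_\omega(B)$ is
equivalent to $B\in\cC_{\omega^{-1}}(\cC_\omega(A))$. Part (2) below follows
the perturbation argument of~\cite[Lemma~2.12]{ZZ}. The better bound comes
from perturbing by a matrix of rank $1$.

\begin{proof}[Proof of Theorem~\ref{equal}]
(1) The assertions about the inclusion are the case $j=1$ of
Theorem~\ref{main}. Let $q$ be finite. If $B\in A\F[A^q]$ and
$A\in B\F[B^q]$, then~\eqref{move} for $A$ and for $B$ gives
$\cC_\omega(A)=\cC_\omega(B)$. Conversely, assume this equality. Then
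$B=g(A)\in A\F[A^q]$ for a polynomial $g$. It is enough to show that $B$
satisfies (a) or (b), since we may then interchange $A$ and $B$. Put
$P=d_B(\omega B)$ and $Q=d_B(B)$. If $Q=O$, then $B$ satisfies (a).
Otherwise $P\ne O$, and~\eqref{annih} for $B$ shows that every $PZQ$ lies
in
\[
 \cC_{\omega^{-1}}(\cC_\omega(B))=\cC_{\omega^{-1}}(\cC_\omega(A))
 \subseteq\F[A].
\]
By Lemma~\ref{rankone}, $Q$ has rank $1$, and $BP=g(\nu)P$ and
$QB=g(\nu)Q$ for some $\nu\in\F$. So $B$ satisfies (b) by
Lemma~\ref{dictionary}.

(2) Put $P=d_A(\omega A)$ and $Q=d_A(A)$. By Lemmas~\ref{dictionary}
and~\ref{rankone}, not all matrices $PZQ$ lie in $\F[A]$. Hence some
$Y=PE_{\alpha\beta}Q$ lies outside $\F[A]$, and this $Y$ has rank $1$.
By~\eqref{annih} we have $\cC_\omega(A)\subseteq\cC_\omega(A+tY)$ for all
$t\in\F$.

For a matrix $C$ let $L_C$ be the operator $X\mapsto CX-\omega XC$, whose
kernel is $\cC_\omega(C)$. The spaces $YM_n(\F)$ and $M_n(\F)Y$ have
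dimension $n$ and both contain $Y$, so $L_Y$ has rank at most $2n-1$. Fix a
basis of $M_n(\F)$ and a nonzero minor of $L_A$ of the largest possible
size. The same minor of $L_A+tL_Y$ is a nonzero polynomial in $t$ whose
degree is at most the rank of $L_Y$. Since $\F^\times$ has at least $2n$
elements, this polynomial is nonzero at some $t\ne0$. Then $B=A+tY$
satisfies $\dim\cC_\omega(B)\le\dim\cC_\omega(A)$. Hence
$\cC_\omega(B)=\cC_\omega(A)$, and $B\notin\F[A]$.
\end{proof}

The theorem of Zhang and Zhu on all powers of a root of unity follows as
well, by means of the block diagonal matrix that they used to prove it.

\begin{corollary}[Zhang and Zhu {\cite[Theorem~1.1]{ZZ}}]
\label{family}
Let $\omega$ have finite order $q\ge2$, and let $A,B\in M_n(\F)$. The
inclusions $\cC_{\omega^j}(A)\subseteq\cC_{\omega^j}(B)$ hold for all
integers $j$ exactly when $B\in A\F[A^q]$. Hence they are all equalities
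exactly when $B\in A\F[A^q]$ and $A\in B\F[B^q]$.
\end{corollary}

\begin{proof}
If $B\in A\F[A^q]$, the inclusions follow from~\eqref{move} with $\omega^j$
in place of $\omega$. Assume the inclusions, put
$\widetilde A=\diag(A,\omega A,\ldots,\omega^{q-1}A)$, and form
$\widetilde B$ likewise. A block matrix $(X_{st})$ belongs to
$\cC_\omega(\widetilde A)$ exactly when every $X_{st}$ belongs to
$\cC_{\omega^{t-s+1}}(A)$. Thus
$\cC_\omega(\widetilde A)\subseteq\cC_\omega(\widetilde B)$. The matrix
$\widetilde A$ is similar to $\omega\widetilde A$ and so satisfies (a). By
Theorem~\ref{equal}(1) we get
$\widetilde B\in\widetilde A\F[\widetilde A^q]$, and the first diagonal
block gives $B\in A\F[A^q]$.
\end{proof}

\section{Concluding remarks}
\label{concl}

The two conditions of Theorem~\ref{main} describe the cases in which $d_A$
is balanced and $d_A(A)$ has rank $0$ or $1$. Under either of them, the two
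inclusions of Theorem~\ref{structure} involve the same polynomial, and they
determine $Y$ from it up to a multiple of $d_A(A)$. This is why the proof
needs no information about the smaller Jordan blocks or about the orbits of
the other eigenvalues.

Zhang and Zhu~\cite[Section~8]{ZZ} asked whether a restriction on the size
of $\F$ is needed at all in Theorem~\ref{equal}(2). We have only weakened
it, and the question remains open. We have not treated their theorems on
twins in the $\omega$\nobreakdash-commuting digraph and on higher
commutators. Since Theorem~\ref{structure} applies to both $\omega$ and
$\omega^{-1}$, it may also shorten the proofs of their results on twins.

\end{document}
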